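# Limit laws for the local Whittle estimator for every d > 1/2, and a uniform approximation across the unit root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips and Shimotsu (2004) found the limit law of the untapered local Whittle estimator for fixed $d\in(1/2,1]$, and showed that it tends to one in probability when $d>1$. We find its exact rate and limit law for every $d>1$. The law is a multiple of $1/\chi^2_1$ for $d\le 3/2$, and an explicit functional of fractional Brownian motion for $d>3/2$. We also allow $d$ to vary with the sample size. This gives one distributional approximation, free of nuisance parameters, that holds uniformly across the discontinuities at $3/4$ and $1$. It shows that the worst-case rate in the region of consistency is only $1/\log m$. Our assumptions are weaker than those of Phillips and Shimotsu.

## 1. Setting and previous results

Define $\pi_k(a)$ by $(1-z)^{-a}=\sum_{k\ge0}\pi_k(a)z^k$. We observe
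$$X_t=X_0+\sum_{k=0}^{t-1}\pi_k(d)u_{t-k},\qquad t=1,\dots,n.\tag{1}$$
Let $I(\lambda_j)$ be the periodogram of $X$ at $\lambda_j=2\pi j/n$, and let $\nu_j=\log j-m^{-1}\sum_{l=1}^m\log l$. Sums over $j$ run from $1$ to $m$ unless indicated. The local Whittle estimator is
$$\hat d=\arg\min_{s\in[\Delta_1,\Delta_2]}\sum_j e^{2s\nu_j}I(\lambda_j).$$
We assume that $d\wedge1\in(\Delta_1,\Delta_2)$ for all parameter values considered, including their limits.

The estimator is due to Künsch [5]. Robinson [8] proved asymptotic normality for $|d|<1/2$, and Velasco [11] extended it to $d<3/4$. For model (1) with $d$ fixed, Phillips and Shimotsu [7] proved the following. Here and below, $U$ and $W$ are independent standard normal variables, and $J(d)=(2\pi)^{2d-2}\Gamma(d)^{-2}(2d-1)^{-3}(1-d)$.

| Range | Result of [7] |
|---|---|
| $1/2<d<3/4$ | $\sqrt m(\hat d-d)\Rightarrow U/2$ |
| $d=3/4$ | $\sqrt m(\hat d-d)\Rightarrow U/2+J(d)W^2$ |
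| $3/4<d<1$ | $m^{2-2d}(\hat d-d)\Rightarrow J(d)W^2$ |
| $d=1$ | $\sqrt m(\hat d-1)\Rightarrow U\sqrt{1+2W^2}/(2+2W^2)$ |
| $d>1$ | $\hat d\to1$ in probability |

Shao and Wu [9] obtained counterparts for the partial-sum (Type I) model, allowing nonlinear $u_t$. Other work changes the estimator to obtain normal limits on wider ranges, notably [10] and [1]; see [3] for a recent survey. For the original estimator, I know of no previous rate or limit law when $d>1$, and no approximation uniform across $3/4$ or $1$.

## 2. New results

**(A1)** $u_t=\sum_{k\ge0}\alpha_k\varepsilon_{t-k}$ with $\sum\alpha_k^2<\infty$, $E(\varepsilon_t\mid\mathcal F_{t-1})=0$, $E(\varepsilon_t^2\mid\mathcal F_{t-1})=1$, and $\{\varepsilon_t^2\}$ uniformly integrable. The spectral density of $u$ satisfies $f(\lambda)\to G\in(0,\infty)$ as $\lambda\to0$. Also $m\to\infty$ and $m/n\to0$.

**(A2)** $\sup_tE\varepsilon_t^4<\infty$. For some $\beta\in(0,2]$, $f(\lambda)=G+O(|\lambda|^\beta)$ as $\lambda\to0$, and $m^{1+2\beta}/n^{2\beta}\to0$.

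Assumptions 1, 3 and 4 of [7] imply (A1), and their Assumptions 1′, 3′ and 4′ imply (A1) and (A2). We do not need their Assumptions 2, 2′, 5′ or 6′, nor constant conditional third and fourth moments.

Let $\kappa_j=\lambda_j^2/|1-e^{i\lambda_j}|^2$. Define the deterministic number $b_n$ and weights $w_j$ by
$$w_j=\nu_j\kappa_je^{2b_n\nu_j},\qquad \sum_jw_j=0.$$
Thus $1+b_n$ is the estimate produced by the straight line $X_t=t$. We show below that $b_n\sim-\pi^2m^2/(27n^2)$.

Put $\sigma_d^2=1/\{(2d-1)\Gamma(d)^2\}$. For $1/2<d<3/2$ and $x\in\mathbb R$, write $H=\sigma_d^2(2\pi m)^{2d-2}x^2$ and set
$$\mu_m(d,x)=\begin{cases}\dfrac{1-d}{(2d-1)^2}\,\dfrac{H}{1+H},&d\le1,\\[3mm] \dfrac{d-1}{(3-2d)^2}\,\dfrac1{1+H},&d\ge1,\end{cases}\qquad s_m(d,x)=\frac{\sqrt{1+2H}}{2\sqrt m\,(1+H)}.$$
For $d>3/2$ and a standard Brownian motion $B$, set
$$Y(r)=\frac1{\Gamma(d-1)}\int_0^r(r-s)^{d-2}\,dB(s),\qquad
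\Lambda_d=\frac14\left(1+\frac{\int_0^1Y^2}{(\int_0^1Y)^2}-\frac{Y(1)}{\int_0^1Y}\right).$$

**Theorem 1.** Assume (A1). Let the true parameter be $d_n\to d_0\in(1/2,\infty)$, and put $E_n=\hat d-(d_n\wedge1)-b_n$.

**(a)** If $d_0\le1$ and (A2) holds, then
$$E_n=\mu_m(d_n,W_n)(1+o_p(1))+s_m(d_n,W_n)\,U_n,$$
where $W_n=n^{1/2-d_n}(X_n-X_0)/\sigma_{d_n}$ and $(W_n,U_n)\Rightarrow(W,U)$.

**(b)** If $1<d_0\le3/2$, then $r_n=-(2m)^{-1}\sum_jw_j(2\pi j)^{2-2d_n}$ is eventually positive, and
$$E_n/r_n\Rightarrow \frac1{\sigma_{d_0}^2W^2}.$$
If $d_0<3/2$, then $r_n\sim(d_0-1)(3-2d_0)^{-2}(2\pi m)^{2-2d_n}$.

**(c)** If $d_0>3/2$, then
$$\frac{m^{1+2b_n}}{\log m}\,E_n\Rightarrow\Lambda_{d_0},$$
and the law of $\Lambda_{d_0}$ has no atoms.

Under (A2) we have $\sqrt m\,b_n\to0$. So part (a) with constant $d_n$ gives the first four rows of the table under weaker assumptions. The next corollary replaces the last row.

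**Corollary 2 (fixed $d>1$).** Assume (A1) and $(m/n)^2\log m\to0$. Let
$$K(d)=(2\pi)^{2-2d}\,\Gamma(d)^2\,\frac{(2d-1)(d-1)}{(3-2d)^2}.$$
Then
$$\begin{aligned}
m^{2d-2}(\hat d-1-b_n)&\Rightarrow K(d)/W^2, &&1<d<3/2,\\
m(\log m)^{-2}(\hat d-1-b_n)&\Rightarrow 1/(16W^2), &&d=3/2,\\
m(\log m)^{-1}(\hat d-1-b_n)&\Rightarrow\Lambda_d, &&d>3/2.
\end{aligned}$$
If $m=O(n^{2/3})$, the term $b_n$ can be omitted.

For example, let $m=o(n^{4/5})$ and reject $d=1$ when $\sqrt m\,|\hat d-1|>c$, with $c>0$ fixed. Although $\hat d$ is inconsistent, the power tends to one for $1<d<5/4$. It tends to $P(K(5/4)>cW^2)$ at $d=5/4$, and to zero for $d>5/4$.

**Corollary 3 (uniform approximation).** Assume (A1) and (A2), and let $D_m(d)=\mu_m(d,W)+s_m(d,W)U$. For every compact $\mathcal D\subset(1/2,3/2)$,
$$\sup_{d\in\mathcal D}\ \sup_{x\in\mathbb R}\ \big|P_d\{\hat d-(d\wedge1)-b_n\le x\}-P\{D_m(d)\le x\}\big|\to0 .$$

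The law of $D_m(d)$ depends only on $m$ and $d$. Inverting its quantiles therefore gives confidence sets whose coverage converges to the nominal level uniformly on $\mathcal D$.

**Corollary 4 (worst-case rate).** Assume (A1) and (A2), and fix $d_*\in(1/2,1)$. Then $\hat d-d=O_p(1/\log m)$ uniformly in $d\in[d_*,1]$. This rate is sharp: if $d_n=1-c/\log m$ with $c\in\mathbb R$, then
$$(\log m)(\hat d-d_n)\Rightarrow\frac{cW^2}{e^{2c}+W^2}.$$

Section 8 extends the results for $d_0<3/2$ to the Type I model. We do not treat deterministic trends or the nonlinear processes of [9].

**Conventions.** We write $d=d_n$, $\delta=d-1$, $\delta_0=d_0-1$ and $t_j=j/m$. The $L^2(P)$ norm is $\|\cdot\|$ and the $\ell^2$ norm is $|\cdot|_2$. Bounds hold for all large $n$, with constants $C$ independent of $n$ and $j$. Coefficient arrays are deterministic and may depend on $n$. Assumption (A1) is always in force. Since $\hat d$ is scale invariant, we normalise so that $g=2\pi f$ tends to $1$ at zero.

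## 3. Three general lemmas

For a real, finitely supported sequence $a$, let $L(a)=\sum a_tu_t$ and $\hat a(\lambda)=\sum a_te^{it\lambda}$. Call $a=a^{(n)}$ *low-frequency* if $|a|_2=O(1)$ and $\sup_{\eta\le|\lambda|\le\pi}|\hat a(\lambda)|\to0$ for every $\eta>0$. Such arrays form a vector space. By summation by parts, the second condition holds if the total variation $\sum_{t\in\mathbb Z}|a_t-a_{t-1}|$ tends to zero.

Put $\xi_j=n^{-1/2}\sum_{t=1}^nu_te^{i(t-1)\lambda_j}$ and $\zeta=\sqrt2\,(\operatorname{Re}\xi_j,\operatorname{Im}\xi_j)_{j\le m}\in\mathbb R^{2m}$.

**Lemma 1.**

(i) For some fixed $\eta>0$ and all $a$, $\ \|L(a)\|\le C\big(|a|_2+\sup_{\eta\le|\lambda|\le\pi}|\hat a(\lambda)|\big)$.

(ii) If $a$ and $a'$ are low-frequency, then $\operatorname{Cov}(L(a),L(a'))-\langle a,a'\rangle\to0$. Moreover $L(a)=\sum\ell_t\varepsilon_t$ with $\sup_t|\ell_t|\to0$.

(iii) If $|c|_2=O(1)$, then $c^\top\zeta=L(a)$ with $a$ low-frequency. Also $\|\operatorname{Cov}\zeta-\mathrm{Id}\|_{\rm op}\to0$. In particular, $\|\sum c_j\xi_j\|\le C|c|_2$ for complex $c_j$.

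*Proof.* We have $\|L(a)\|^2=(2\pi)^{-1}\int|\hat a|^2g$ and $|\ell_t|\le(2\pi)^{-1}\int|\hat a|g^{1/2}$. Split the integrals at $|\lambda|=\eta$, with $\eta$ small. Since $g$ is integrable,
$$\big|\|L(a)\|^2-|a|_2^2\big|\le|a|_2^2\sup_{0<|\lambda|<\eta}|g-1|+C\sup_{\eta\le|\lambda|\le\pi}|\hat a|^2,$$
$$|\ell_t|\le C\eta^{1/2}|a|_2+C\sup_{\eta\le|\lambda|\le\pi}|\hat a|.$$
These bounds and polarisation give (i) and (ii).

The coefficient vectors of the coordinates of $\zeta$ are orthonormal when $m<n/2$. If $\lambda_m\le\eta/2$, any unit combination of them has $|\hat a|\le C_\eta(m/n)^{1/2}$ on $\eta\le|\lambda|\le\pi$, by Cauchy–Schwarz. Applying (ii) to arbitrary sequences of unit combinations gives (iii). ∎

The martingale treatment of quadratic forms below follows the approach of Robinson [8]. For a real symmetric finite-rank operator $A$ on $\ell^2(\mathbb Z)$, put $Q(A)=\sum_{s,t}A_{st}\varepsilon_s\varepsilon_t-\operatorname{tr}A$. Write $\|A\|_F$ for the Frobenius norm.

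**Lemma 2.**

(i) If $\sum|A_{tt}|=O(1)$ and $\|A\|_F\to0$, then $E|Q(A)|\to0$.

(ii) If $\sup|\ell_t|\to0$ and $|\ell|_2^2\to v$, then $\sum\ell_t\varepsilon_t\Rightarrow N(0,v)$.

(iii) Suppose $\sup E\varepsilon_t^4<\infty$. If $\|A\|_{\rm op}$, $\sum A_{tt}^2$ and $\sup|\ell_t|$ tend to zero, and $2\|A\|_F^2+|\ell|_2^2\to v$, then $Q(A)+\sum\ell_t\varepsilon_t\Rightarrow N(0,v)$.

*Proof.* After a truncation with $o(1)$ error in $L^1$, we may assume that all sums are finite. Write
$$Q(A)=\sum A_{tt}(\varepsilon_t^2-1)+\sum\varepsilon_t\chi_t,\qquad \chi_t=2\sum_{s<t}A_{ts}\varepsilon_s .$$

(i) The second sum has variance at most $2\|A\|_F^2$. By uniform integrability, for any $\tau>0$ we can write $\varepsilon_t^2-1$ as a uniformly bounded martingale difference plus a term of $L^1$ norm at most $\tau$. So the first sum has $L^1$ norm at most $C_\tau\|A\|_F+C\tau$.

(ii) This is the martingale central limit theorem. The conditional variance is $|\ell|_2^2$, and uniform integrability gives Lindeberg's condition.

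(iii) The diagonal sum has variance at most $C\sum A_{tt}^2\to0$. Let $N$ be the strictly lower triangular part of $A$. We first show that $\|N\|_{\rm op}\to0$.

Fix $\tau>0$. Eventually every row of $A$ has norm at most $\tau$. Split the indices into at most $1+C/\tau^2$ consecutive blocks, in each of which the squared row norms sum to at most $2\tau^2$. The block-diagonal part of $N$ has operator norm at most $\sqrt2\,\tau$. The rest of $N$ is a sum of at most $1+C/\tau^2$ rectangular submatrices of $A$, each of norm at most $\|A\|_{\rm op}$. Hence $\limsup\|N\|_{\rm op}\le\sqrt2\,\tau$.

Now (i) applies to $N^\top N$, so $\sum\chi_t^2=4\|N\|_F^2+o_p(1)=2\|A\|_F^2+o_p(1)$. Also $\|\sum\ell_t\chi_t\|=2|N^\top\ell|_2\to0$. Thus the conditional variance of the martingale $\sum\varepsilon_t(\chi_t+\ell_t)$ tends to $v$ in probability.

Let $v_t=E(\chi_t+\ell_t)^2$. Then $\sum v_t=O(1)$ and $\max v_t\to0$. Burkholder's inequality gives $E(\chi_t+\ell_t)^4\le Cv_t^2$. By Hölder's inequality and $E(\varepsilon_t^2\mid\mathcal F_{t-1})=1$,
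$$E|\varepsilon_t(\chi_t+\ell_t)|^{8/3}\le\{E\varepsilon_t^2(\chi_t+\ell_t)^4\}^{2/3}(E\varepsilon_t^4)^{1/3}\le Cv_t^{4/3}.$$
So Lyapunov's condition holds. ∎

The local Whittle objective is known to be convex; see [2]. This lets us avoid a separate consistency proof.

**Lemma 3.** Let $T_j\ge0$ be random, and let $F(x)=m^{-1}\sum\nu_je^{2x\nu_j}T_j$. Suppose that, for some $\eta>0$,
$$F(0)\to_p0,\qquad m^{-1}\sum\nu_j^2T_j\to_p1,\qquad m^{-1}\sum t_j^{-\eta}T_j=O_p(1).$$
Then, with probability tending to one, $\sum e^{2x\nu_j}T_j$ has a unique minimiser over $\mathbb R$, and it equals $-\tfrac12F(0)(1+o_p(1))$.

*Proof.* By Stirling's formula, $\nu_j=1+\log t_j+o(1)$ uniformly in $j$. The third condition therefore gives $\sup_{|x|\le\eta/4}|F''(x)|=O_p(1)$. Hence $F'=2+o_p(1)$ uniformly on $|x|\le|F(0)|$. With probability tending to one, $F$ has a zero in this interval, and the mean value theorem gives the stated form. Finally, $F$ is strictly increasing on $\mathbb R$ whenever $F'(0)>0$. ∎

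**The weights.** Apply Lemma 3 with $T_j=\kappa_j=1+\lambda_j^2/12+O(\lambda_j^4)$. Since $\sum\nu_j=0$,
$$F(0)\sim\frac{\lambda_m^2}{12}\int_0^1(1+\log t)t^2\,dt=\frac{\lambda_m^2}{54}.$$
Thus $b_n\sim-\lambda_m^2/108=-\pi^2m^2/(27n^2)$.

Put $\rho_j=\kappa_je^{2b_n\nu_j}$, so that $w_j=\nu_j\rho_j$. For fixed $k$ and $\tau>0$ we have $(1+|\nu_j|)^k\rho_j\le Ct_j^{-\tau}$. Also $\rho_{\lceil mt\rceil}\to1$ for $t\in(0,1]$. By dominated convergence, if $a_n\to a>-1$ and $k,l\ge0$ are fixed integers, then
$$m^{-1}\sum\nu_j^k\rho_j^l\,t_j^{a_n}\to\int_0^1(1+\log t)^kt^a\,dt,\tag{2}$$
and likewise with absolute values. Moreover,
$$\psi_n(a_n):=m^{-1}\sum w_jt_j^{a_n}=\frac{a_n}{(1+a_n)^2}(1+o(1)).\tag{3}$$
For $a\neq0$ this is (2). For $a=0$, use the mean value theorem: $\psi_n(0)=0$, and $\psi_n'\to\int_0^1(1+\log t)\log t\,dt=1$ along any null sequence.

Finally, put $q_j=w_j/w_1$. Eventually $b_n<0$ and $|\nu_j|\le|\nu_1|$, so
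$$-w_1\sim m^{-2b_n}\log m,\qquad |q_j|\le C,\qquad q_j\to1\ \text{ for each fixed }j.\tag{4}$$

## 4. Fourier transforms of the increments

Define
$$V_j(a)=n^{-a-1/2}\sum_{t=1}^ne^{i(t-1)\lambda_j}\sum_{k=0}^{t-1}\pi_k(a)u_{t-k}
=n^{-a-1/2}\sum_{t=1}^nu_te^{i(t-1)\lambda_j}\sum_{k=0}^{n-t}\pi_k(a)e^{ik\lambda_j}.\tag{5}$$
Write $V_j=V_j(\delta)$. Then $V_0=n^{1/2-d}(X_n-X_0)$. Summation by parts, as in [6, 7], gives
$$V_j(a+1)=\frac{V_j(a)-V_0(a)}{n(1-e^{i\lambda_j})},\qquad1\le j<n.\tag{6}$$
Up to factors not depending on $j$, we therefore have $I(\lambda_j)\propto|V_j(d)|^2\propto\kappa_je^{-2\nu_j}|V_j-V_0|^2$. Hence
$$\hat d\ \text{ minimises }\ \sum e^{2(s-1-b_n)\nu_j}\rho_j|V_j-V_0|^2\ \text{ over } s\in[\Delta_1,\Delta_2].\tag{7}$$

**Lemma 4.** Let $\delta_0>-1/2$. Then $V_0=L(a)$ with $a$ low-frequency, $\|V_0\|\to\sigma_{d_0}$, and $V_0\Rightarrow\sigma_{d_0}W$. If $\delta_0=0$, then $\sum_{t=1}^n(a_t-n^{-1/2})^2\to0$.

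If $\delta_0>1/2$, then $(V_0,\dots,V_J)\Rightarrow(Z_0,\dots,Z_J)$ for each fixed $J$. Here $Z_j=\int_0^1e^{2\pi ijr}Y(r)\,dr$, and $Y$ has parameter $d_0$.

*Proof.* Here $a_t=n^{-\delta-1/2}\pi_{n-t}(d)$ for $1\le t\le n$. We have $\pi_k(d)=k^\delta\Gamma(d)^{-1}(1+O(1/k))$, uniformly in $n$. So the step function $s\mapsto\sqrt n\,a_{\lceil ns\rceil}$ converges in $L^2(0,1)$ to $(1-s)^{\delta_0}/\Gamma(d_0)$. Since $\pi_k(d)$ is monotone in $k$, the total variation of $a$ is $O(n^{-\delta-1/2}+n^{-1/2})$. Lemmas 1(ii) and 2(ii) give the assertions about $V_0$.

Now let $\delta_0>1/2$ and fix $j$. Since $\sum_{k<n}|\pi_k(\delta)|=O(n^\delta)$, the coefficients of $u_t$ in (5) are $O(n^{-1/2})$ and have total variation $O(n^{-1/2})$. By Riemann approximation, their rescaled step functions converge boundedly to
$$\Gamma(\delta_0)^{-1}\int_s^1(r-s)^{\delta_0-1}e^{2\pi ijr}\,dr.$$
This is the kernel of $Z_j$ as a Wiener integral. Apply Lemmas 1(ii) and 2(ii) to linear combinations of real and imaginary parts. ∎

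We next split $V_j$ into a main term and a boundary term. The splitting is that of Phillips [6]. We use an integral form of the boundary term, which exposes cancellation across frequencies.

For $|\delta|<1$ and $k\ge1$, the beta integral gives $\pi_k(\delta)=\frac{\sin\pi\delta}{\pi}\int_0^1x^{k+\delta-1}(1-x)^{-\delta}dx$. Hence
$$\sum_{l<k}\pi_l(\delta)z^l=(1-z)^{-\delta}-z^k\,\frac{\sin\pi\delta}\pi\int_0^1\frac{x^{k+\delta-1}(1-x)^{-\delta}}{1-xz}\,dx.\tag{8}$$
This holds for $|z|<1$, and by continuity for $|z|=1$, $z\ne1$. Insert (8) in (5) with $k=n-t+1$, and use $e^{in\lambda_j}=1$. For $1\le j\le m$ this gives
$$z_j:=(2\pi j)^\delta V_j=\varphi_j\xi_j+R_j,\qquad
R_j=-\frac{\sin\pi\delta}{\pi}\,\frac{\lambda_j^\delta}{\sqrt n}\int_0^1\frac{x^\delta(1-x)^{-\delta}S(x)}{1-xe^{i\lambda_j}}\,dx,\tag{9}$$
where
$$S(x)=\sum_{k=1}^nx^{k-1}u_{n+1-k},\qquad\varphi_j=\lambda_j^\delta(1-e^{i\lambda_j})^{-\delta},\qquad|\varphi_j|^2=\kappa_j^\delta=1+O(m^2/n^2).$$

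**Lemma 5.** Let $-1/2<\delta_0\le1/2$. Put $\gamma=1/2$ if $\delta_0<1/2$, and $\gamma=1/4$ if $\delta_0=1/2$. Let $c_1,\dots,c_m$ be real.

(i) $\|R_j\|\le C|\delta|j^{-\gamma}$. In particular $\|z_j\|\le C$.

(ii) If $\delta_0<1/2$, then $E\big|\sum c_j(|z_j|^2-|\varphi_j\xi_j|^2)\big|\le C(\log m)\max|c_j|$.

(iii) If $\sum|c_j|=O(1)$ and $\max|c_j|\to0$, then $\sum c_j(|z_j|^2-1)\to_p0$.

(iv) If $\delta_0>0$ and $\sum c_j=0$, then $\|\sum c_j\operatorname{Re}V_j\|^2\le C\sum c_j^2j^{-2\delta}$.

*Proof.* Write $v=1-x$. We have $|1-xe^{i\lambda}|\ge(v+|\lambda|)/C$ for $|\lambda|\le\pi$. Lemma 1(i) then gives
$$\|S(x)\|\le C\min(n,1/v)^{1/2}\le Cn^{1/2-\gamma}v^{-\gamma}.$$
Since $0<\delta_0+\gamma<1$, we have $\int_0^\infty v^{-\delta-\gamma}(v+\lambda)^{-1}dv\le C\lambda^{-\delta-\gamma}$. The factor $x^\delta$ is bounded on $[1/2,1]$ and has bounded integral on $[0,1/2]$. Therefore
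$$\frac{\lambda_j^\delta}{\sqrt n}\int_0^1\frac{x^\delta v^{-\delta}\|S(x)\|}{v+\lambda_j}\,dx\le Cj^{-\gamma}.\tag{10}$$
Part (i) follows by Minkowski's inequality.

(ii) Assume $\max|c_j|\le1$, and let $\sum'$ denote the sum over a block $k\le j<2k$, $j\le m$. By Lemma 1(iii),
$$\Big\|{\sum}'\frac{c_j\lambda_j^\delta\,\overline{\varphi_j\xi_j}}{1-xe^{i\lambda_j}}\Big\|\le\frac{C\sqrt k\,\lambda_k^\delta}{v+\lambda_k}.$$
Cauchy–Schwarz inside the integral in (9), followed by (10), gives $E|\sum'c_j\overline{\varphi_j\xi_j}R_j|\le C$. By (i), also $\sum'E|R_j|^2\le C$. Sum over the $O(\log m)$ dyadic blocks.

(iii) By (i), $E\big||z_j|^2-|\xi_j|^2\big|\le C(j^{-1/4}+m^2/n^2)$. The hypotheses imply $\sum|c_j|j^{-1/4}\to0$, so we may replace $z_j$ by $\xi_j$. By Lemma 1(iii), $E|\xi_j|^2\to1$ uniformly in $j$.

Write $\zeta=\Pi\varepsilon$, so that $\Pi\Pi^\top=\operatorname{Cov}\zeta$. Let $D$ be the diagonal matrix in which each $c_j/2$ appears twice, and let $A=\Pi^\top D\Pi$. Lemma 1(iii) gives, for any real array $c$,
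$$\sum c_j(|\xi_j|^2-E|\xi_j|^2)=Q(A),\qquad 2\|A\|_F^2=(1+o(1))|c|_2^2,\tag{11}$$
together with $\|A\|_{\rm op}\le C\max|c_j|$ and $\sum|A_{tt}|\le C\sum|c_j|$. Now apply Lemma 2(i).

(iv) The terms $(2\pi j)^{-\delta}\varphi_j\xi_j$ satisfy the bound by Lemma 1(iii). For the boundary terms, use
$$\operatorname{Re}\frac1{1-xe^{i\lambda}}=\frac12+\frac{1-x^2}{2|1-xe^{i\lambda}|^2}.$$
The constant $1/2$ cancels because $\sum c_j=0$. The boundary terms therefore contribute $\int_0^1p(x)S(x)\,dx$, where $p$ is deterministic and
$$|p(x)|\le Cn^{-\delta-1/2}v^{1-\delta}\sum\frac{|c_j|}{(v+j/n)^2}.$$
This is a linear form in $u$ whose coefficients are the moments $\int_0^1 x^{k-1}p$. Their squares sum to at most $\pi\int_0^1p^2$, by the moment form of Hilbert's inequality [4, Ch. IX]. Their Fourier transform is at most $C_\eta\int|p|$ on $\eta\le|\lambda|\le\pi$. By Lemma 1(i), the variance is at most $C\int p^2$.

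Substitute $y=nv$, and use Cauchy–Schwarz with $\sum_{j\ge1}(y+j)^{-2}\le1/y$:
$$\int_0^1p^2\le C\int_0^\infty y^{2-2\delta}\Big(\sum\frac{|c_j|}{(y+j)^2}\Big)^2dy
\le C\sum c_j^2\int_0^\infty\frac{y^{1-2\delta}}{(y+j)^2}\,dy\le C\sum c_j^2j^{-2\delta}.$$
The last step uses $0<\delta_0<1$. ∎

**Lemma 6.** Let $\delta_0>1/2$. There is $\theta>0$ such that, for $1\le j\le m$, $J\ge1$ and real $|c_j|\le1$,
$$\|V_j\|\le Cj^{-1/2-\theta},\qquad\Big\|\sum_{J<j\le m}c_j\operatorname{Re}V_j\Big\|\le C\Big(J^{-\theta}+\frac mn\Big),$$
with $C$ independent of $J$.

*Proof.* Write $V_j'=V_j(\delta-1)$ and $\omega_j=1/\{n(1-e^{i\lambda_j})\}$. By (6), $V_j=\omega_jV_j'-\omega_jV_0'$. We have $|\omega_j|\le C/j$ and $\operatorname{Re}\omega_j=1/(2n)$. By Lemma 4, $\|V_0'\|\le C$. As $V_0'$ is real, the term $\omega_jV_0'$ contributes at most $C/j$ to the first bound and $Cm/n$ to the second.

If $\delta_0<3/2$, apply (9) and Lemmas 1(iii) and 5(i) with $\delta-1$ in place of $\delta$. They give $\|\omega_jV_j'\|\le Cj^{-\delta}$ and
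$$\Big\|\sum_{J<j\le m}c_j\omega_jV_j'\Big\|\le C\Big(\sum_{j>J}j^{-2\delta}\Big)^{1/2}+C\sum_{j>J}j^{-\delta-1/2}\le CJ^{1/2-\delta}.$$
So any positive $\theta<\min(\delta_0-1/2,\,1/2)$ works.

If $\delta_0\ge3/2$, then $\|V_j'\|\le Cj^{-1/4}$. This follows from Lemma 5(i) when $\delta_0=3/2$, and otherwise by induction from the present lemma for $\delta_0-1$. Thus $\|\omega_jV_j'\|\le Cj^{-5/4}$, and $\theta=1/4$ works. ∎

## 5. Proof of Theorem 1(b) and (c)

Let $\delta_0>0$. By Lemmas 5(i) and 6, $\|V_j\|\le Cj^{-\tau}$ for some $\tau\in(0,1/2)$. Hence
$$m^{-1}\sum t_j^{-\tau}\,E\big||V_j-V_0|^2-V_0^2\big|\le Cm^{-\tau}.$$
By Lemma 4, $1/V_0=O_p(1)$. With (2), these facts verify the hypotheses of Lemma 3 for $T_j=\rho_j|V_j-V_0|^2/V_0^2$ and $\eta=\tau/2$.

The unconstrained minimiser in (7) thus tends to $1$. It lies in $(\Delta_1,\Delta_2)$, and so equals $\hat d$, with probability tending to one. Since $\sum w_j=0$, we obtain
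$$E_n=\frac{\Xi_n}{2mV_0^2}(1+o_p(1)),\qquad\Xi_n=-\sum w_j\big(|V_j|^2-2V_0\operatorname{Re}V_j\big).\tag{12}$$

**Part (b).** Put $M_n=2mr_n=-\sum w_j(2\pi j)^{-2\delta}$. We claim that $M_n>0$ eventually, and that
$$\sum|w_j|j^{-2\delta}=O(M_n),\qquad\max|w_j|=o(M_n).\tag{13}$$

If $\delta_0<1/2$, then (3) gives $M_n\sim2\delta_0(1-2\delta_0)^{-2}m(2\pi m)^{-2\delta}$. This is the stated formula for $r_n$. Claim (13) follows from (2) and the bound $\max|w_j|=O(m^\tau)$, which holds for every $\tau>0$.

If $\delta_0=1/2$, then $m^{-1}\sum|w_j|t_j^{-2\delta}\to\infty$ by Fatou's lemma. The terms with $w_j>0$ have $t_j\ge1/3$, so they contribute only $O(1)$ to this average. Hence $M_n\sim\sum|w_j|(2\pi j)^{-2\delta}$. By (4), Fatou's lemma and $\sum1/j=\infty$, we get $M_n/|w_1|\to\infty$. Since $\max|w_j|\le C|w_1|$, claim (13) follows.

Apply Lemma 5(iii) with $c_j=-w_j(2\pi j)^{-2\delta}/M_n$, which sum to one. This gives $-\sum w_j|V_j|^2/M_n\to_p1$. By Lemma 5(iv) and (13),
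$$\Big\|\sum w_j\operatorname{Re}V_j\Big\|^2\le C M_n\max|w_j|=o(M_n^2).$$
Thus $\Xi_n/M_n\to_p1$. Part (b) follows from (12) and Lemma 4.

**Part (c).** We have $\Xi_n/|w_1|=\sum q_j(|V_j|^2-2V_0\operatorname{Re}V_j)$. By (4) and Lemma 6, the sum over $j>J$ has $L^1$ norm at most $C(J^{-\theta}+m/n)$. By (4) and Lemma 4, the sum over $j\le J$ converges in law, jointly with $V_0$.

Lemmas 4 and 6 and Fatou's lemma also show that $\sum_{j\ge1}|Z_j|^2$ converges in $L^1$ and that $\sum_{j\ge1}\operatorname{Re}Z_j$ converges in $L^2$. Letting $n\to\infty$ and then $J\to\infty$, we obtain
$$\Big(V_0,\ \frac{\Xi_n}{|w_1|}\Big)\Rightarrow\Big(Z_0,\ \sum_{j\ge1}\big(|Z_j|^2-2Z_0\operatorname{Re}Z_j\big)\Big).$$

The process $Y$ has continuous paths and $Y(0)=0$. Parseval's identity, and Fejér's theorem at the jump of the periodic extension of $Y$, give
$$Z_0^2+2\sum_{j\ge1}|Z_j|^2=\int_0^1Y^2,\qquad Z_0+2\sum_{j\ge1}\operatorname{Re}Z_j=\frac{Y(1)}2 .$$
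In the second identity, the Cesàro sum agrees almost surely with the $L^2$ sum. The limiting series therefore equals $\frac12\{\int_0^1 Y^2+Z_0^2-Z_0Y(1)\}$. Substituting in (12) and using (4) proves the convergence in (c).

It remains to exclude atoms. Choose $\phi\in L^2(0,1)$ of unit norm whose fractional integral $y(r)=\Gamma(\delta_0)^{-1}\int_0^r(r-s)^{\delta_0-1}\phi(s)\,ds$ is nonzero and satisfies $y(1)=\int_0^1y=0$. A suitable polynomial of degree at most two will do. Then $Y=Y_*+Ny$, where $N=\int\phi\,dB$ is standard normal and independent of $Y_*$. Given $Y_*$, the variable $\Lambda_{d_0}$ is a quadratic polynomial in $N$ with positive leading coefficient. So it has no atoms. ∎

## 6. Proof of Theorem 1(a)

Now $-1/2<\delta_0\le0$. Put $\delta_\pm=\max(\pm\delta,0)$, so that $\delta_+\to0$. Let $h=(2\pi m)^\delta V_0$ and $H=h^2$. This is the $H$ of Section 2 at $x=W_n$. If $\delta_0<0$, then $H\to_p0$.

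By (7), $\hat d$ minimises $\sum e^{2(s-(d\wedge1)-b_n)\nu_j}T_j$, where
$$T_j=\frac{\rho_j\,|t_j^{-\delta_+}z_j-h\,t_j^{-\delta_-}|^2}{1+H}
=\frac{\rho_j\big(t_j^{-2\delta_+}|z_j|^2+Ht_j^{-2\delta_-}-2h\,t_j^{-|\delta|}\operatorname{Re}z_j\big)}{1+H}.\tag{14}$$
For these $T_j$, the function $F$ of Lemma 3 satisfies
$$(1+H)F(0)=\psi_n(-2\delta_+)+H\psi_n(-2\delta_-)-m^{-1/2}\big(U_{1n}+\sqrt2\,hU_{2n}\big),$$
where
$$U_{1n}=-m^{-1/2}\sum w_jt_j^{-2\delta_+}(|z_j|^2-1),\qquad U_{2n}=\sqrt{2/m}\,\sum w_jt_j^{-|\delta|}\operatorname{Re}z_j .$$
By (3), it follows that
$$-\tfrac12F(0)=\mu_m(d,W_n)(1+o(1))+s_m(d,W_n)\tilde U_n,\qquad\tilde U_n=\frac{U_{1n}+\sqrt2\,hU_{2n}}{\sqrt{1+2H}}.\tag{15}$$

**Step 1: the linear terms.** For $k\in\{1,2\}$, let $c_j=m^{-1/2}\nu_j^k\rho_jt_j^{-|\delta|}$. Since $|\delta_0|<1/2$, (2) gives $|c|_2=O(1)$ and $\sum|c_j|j^{-1/2}=O(1)$. By Lemmas 5(i) and 1(iii),
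$$\sum c_j\operatorname{Re}z_j=\sum c_j\operatorname{Re}(\varphi_j\xi_j)+O_p(|\delta|)=O_p(1).\tag{16}$$
In particular $U_{2n}=O_p(1)$.

If $\delta_0=0$, then (16) and (2) show that $U_{2n}=L(a')+o_p(1)$. Here $a'$ is low-frequency, supported on $\{1,\dots,n\}$ and orthogonal to the constant vector, and $|a'|_2\to1$. By Lemmas 1(ii) and 4, $L(a')$ has limiting variance one and is asymptotically uncorrelated with $W_n$.

**Step 2: the quadratic term.** Now let $c_j=-m^{-1/2}w_jt_j^{-2\delta_+}$. Then $|c|_2\to1$, $\max|c_j|=O(m^{-1/3})$ and $\sum|c_j|=O(\sqrt m)$. Assumption (A2) implies $m=o(n^{4/5})$. Lemma 5(ii) and the bound on $|\varphi_j|^2$ therefore give
$$U_{1n}=\sum c_j(|\xi_j|^2-1)+o_p(1).$$

Let $\Phi_n$ be Fejér's kernel, with integral one and $\Phi_n(\lambda)\le C\min\{n,(n\lambda^2)^{-1}\}$ on $[-\pi,\pi]$. Near zero, $|g(\lambda)-1|\le C(\lambda_j^\beta+|\lambda-\lambda_j|^\beta)$. Away from zero, $g$ is integrable and $\Phi_n(\lambda-\lambda_j)=O(1/n)$. Hence, uniformly in $j\le m$,
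$$E|\xi_j|^2-1=\int_{-\pi}^\pi(g(\lambda)-1)\Phi_n(\lambda-\lambda_j)\,d\lambda=O\Big((m/n)^\beta+\frac{\log n}n\Big)=o(m^{-1/2}).$$
So $U_{1n}=Q(A)+o_p(1)$, with $A$ as in (11). This $A$ satisfies $2\|A\|_F^2\to1$ and $\|A\|_{\rm op}\to0$.

The coefficient of any $\varepsilon_t$ in $\xi_j$ has modulus at most $C\int\{\Phi_n(\lambda-\lambda_j)g(\lambda)\}^{1/2}d\lambda\le Cn^{-1/2}\log n$. Consequently
$$\sum A_{tt}^2\le\max_t|A_{tt}|\sum_t|A_{tt}|\le C\,\frac{(\log n)^2}n\Big(\sum|c_j|\Big)^2\to0 .$$

**Step 3: joint convergence.** Lemma 2(iii), Lemma 1(ii) and the Cramér–Wold device give $(W_n,U_{1n})\Rightarrow N(0,\mathrm{Id}_2)$. If $\delta_0<0$, then $\tilde U_n=U_{1n}+o_p(1)$, so $(W_n,\tilde U_n)\Rightarrow(W,U)$.

If $\delta_0=0$, the same lemmas give $(W_n,U_{1n},U_{2n})\Rightarrow(W,U_1,U_2)\sim N(0,\mathrm{Id}_3)$. Every subsequence has a further subsequence on which $\sigma_d(2\pi m)^\delta\to c\in[0,\infty]$. Along it, $\tilde U_n$ converges jointly with $W_n$ to
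$$\frac{U_1+\sqrt2\,cWU_2}{\sqrt{1+2c^2W^2}},$$
read as $\operatorname{sign}(W)U_2$ if $c=\infty$. Given $W$, this limit is standard normal. So again $(W_n,\tilde U_n)\Rightarrow(W,U)$.

**Step 4: the hypotheses of Lemma 3.** We have $s_m\le1/(2\sqrt m)$. Also $\mu_m(d,W_n)\to_p0$, because either $\delta\to0$ or $H\to_p0$. By (15), $F(0)\to_p0$.

Next consider $m^{-1}\sum\nu_j^2T_j$, using the three terms in (14):

- $m^{-1}\sum\nu_j^2\rho_jt_j^{-2\delta_+}|z_j|^2\to_p1$, by Lemma 5(iii) and (2).
- $m^{-1}\sum\nu_j^2\rho_jt_j^{-2\delta_-}$ tends to one if $\delta_0=0$. If $\delta_0<0$, it is bounded and its multiplier $H$ tends to zero.
- The cross term is $O_p(m^{-1/2})$, by (16) and $2|h|\le1+H$.

Thus $m^{-1}\sum\nu_j^2T_j\to_p1$.

Finally, $T_j\le2\rho_j(t_j^{-2\delta_+}|z_j|^2+t_j^{-2\delta_-})$. With (2) and $\|z_j\|\le C$, this gives the third hypothesis for small $\eta$.

Since $d_0\in(\Delta_1,\Delta_2)$, Lemma 3 gives $E_n=-\frac12F(0)(1+o_p(1))$. Together with (15), this proves (a), with $U_n=\tilde U_n+o_p(1)$. ∎

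## 7. Proofs of the corollaries

**Corollary 2.** The first line is Theorem 1(b). The bandwidth condition gives $b_n\log m\to0$, so $m^{2b_n}\to1$ and $\rho_j\to1$ uniformly in $j$. The third line then follows from (c). For $d=3/2$, the proof of (b) gives
$$r_n\sim\frac1{2m}\sum\frac{|\nu_j|}{2\pi j}\sim\frac{(\log m)^2}{8\pi m}.$$
Since $\sigma_{3/2}^2=2/\pi$, the second line follows. If $m=O(n^{2/3})$, then $b_n=O(1/m)$, which is negligible in all three cases. ∎

**Corollary 3.** It suffices to show that every sequence $d_n\in\mathcal D$, taken along any subsequence of sample sizes, has a further subsequence along which the Kolmogorov distance tends to zero.

Put $k_n=\sigma_d^2(2\pi m)^{2\delta}$ and $a_n=\mu_m(d,1)+s_m(d,1)$. Pass to a subsequence on which $d_n\to d_0$, $k_n\to k\in[0,\infty]$ and $\mu_m(d,1)/a_n\to\vartheta\in[0,1]$. We may also assume that $\delta\le0$ throughout, in which case $k<\infty$, or that $\delta>0$ throughout, in which case $k>0$. In these two cases, respectively,
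$$\mu_m(d,x)=\mu_m(d,1)\frac{(1+k_n)x^2}{1+k_nx^2}\qquad\text{or}\qquad\mu_m(d,x)=\mu_m(d,1)\frac{1+k_n}{1+k_nx^2}.$$
In each case the fraction converges, locally uniformly on $x\ne0$, to a continuous function $g_1(x)$ that is strictly monotone in $x^2$. Similarly, $s_m(d,x)/s_m(d,1)$ converges to a positive continuous function $g_2(x)$. Hence
$$D_m(d)/a_n\Rightarrow\vartheta g_1(W)+(1-\vartheta)g_2(W)U,$$
and this limit has no atoms.

If $d_0\le1$, then $E_n/a_n$ has the same limit by Theorem 1(a). If $1<d_0<3/2$, then $k=\infty$, and $s_m(d,1)=O(m^{-1/2-\delta})=o(m^{-2\delta})$. So $\vartheta=1$, $g_1(x)=x^{-2}$ and $a_n\sim r_n/\sigma_{d_0}^2$, and $E_n/a_n$ has the same limit by Theorem 1(b). Weak convergence to an atomless law implies uniform convergence of distribution functions, which completes the proof. ∎

**Corollary 4.** For $d\in[d_*,1]$ we have
$$\mu_m(d,x)\le C|\delta|m^{-2|\delta|}x^2\le Cx^2/\log m .$$
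Both $s_m$ and $b_n$ are $O(m^{-1/2})$. Theorem 1(a), applied along convergent subsequences, gives the uniform bound.

If $\delta=-c/\log m$, then $H\Rightarrow e^{-2c}W^2$. For either sign of $c$, Theorem 1(a) gives
$$\hat d-d=E_n+b_n-\delta_+=-\frac{\delta H}{1+H}+o_p(1/\log m).$$
The stated limit follows. ∎

## 8. The Type I model

**Proposition 5.** Replace (1) by $X_t=X_0+\sum_{s=1}^ty_s$, where $y_s=\sum_{k\ge0}\pi_k(d-1)u_{s-k}$. Replace $\sigma_d^2$ by $\bar\sigma_d^2=1/\{\Gamma(2d)\,|\cos\pi d|\}$. Then Theorem 1(a) and (b) hold for $1/2<d_0<3/2$, and so do Corollaries 3 and 4.

*Proof.* The series $\sum\pi_k(\delta)e^{ik\lambda}$ has square-summable coefficients and converges uniformly away from $\lambda=0$. By Lemma 1(i), $y_s$ is well defined in $L^2$. The proof of Lemma 1 applies unchanged to the infinite coefficient sequences below.

Put $V_j=n^{-\delta-1/2}\sum_{t=1}^ny_te^{i(t-1)\lambda_j}$. Then (7) is unchanged. It remains to check the part of Lemma 4 concerning $V_0$, and Lemma 5.

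The coefficient sequence $a$ of $V_0$ satisfies $|\hat a(\lambda)|=n^{-\delta-1/2}|1-e^{in\lambda}|\,|1-e^{i\lambda}|^{-\delta-1}$. By dominated convergence,
$$|a|_2^2\to\frac1{2\pi}\int_{\mathbb R}|1-e^{ix}|^2|x|^{-2d_0}\,dx=\bar\sigma_{d_0}^2 .$$
So $a$ is low-frequency. Its coordinates $a_1,\dots,a_n$ are the same as in model (1). This gives what is needed from Lemma 4.

By (8), representation (9) holds with $S(x)=\sum_{k\ge1}x^{k-1}(u_{n+1-k}-u_{1-k})$. The additional coefficients, those of $u_t$ with $t\le0$, have squared norm
$$\frac{(1-x^n)^2}{1-x^2}\le\min\Big\{n,\frac1{1-x}\Big\}.$$
Their Fourier transform is at most $1/|1-xe^{i\lambda}|$ in modulus. So the bound on $\|S(x)\|$ is unchanged, and Lemma 5(i)–(iii) follow as before. In Lemma 5(iv), the coefficient sequence becomes the difference of two shifts of the full moment sequence of $p$, and the same two bounds apply to each. ∎

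## References

1. Abadir, K. M., Distaso, W. and Giraitis, L. (2007). Nonstationarity-extended local Whittle estimation. *J. Econometrics* 141, 1353–1384.
2. Baum, C. F., Hurn, S. and Lindsay, K. (2020). Local Whittle estimation of the long-memory parameter. *Stata Journal* 20.
3. Blevins, J. R. (2025, revised 2026). Semiparametric estimation of fractional integration: an evaluation of local Whittle methods. arXiv:2511.15689.
4. Hardy, G. H., Littlewood, J. E. and Pólya, G. (1952). *Inequalities*, 2nd ed. Cambridge University Press.
5. Künsch, H. R. (1987). Statistical aspects of self-similar processes. *Proc. First World Congress of the Bernoulli Society* 1, 67–74.
6. Phillips, P. C. B. (1999). Discrete Fourier transforms of fractional processes. Cowles Foundation Discussion Paper 1243.
7. Phillips, P. C. B. and Shimotsu, K. (2004). Local Whittle estimation in nonstationary and unit root cases. *Ann. Statist.* 32, 656–692.
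8. Robinson, P. M. (1995). Gaussian semiparametric estimation of long range dependence. *Ann. Statist.* 23, 1630–1661.
9. Shao, X. and Wu, W. B. (2007). Local Whittle estimation of fractional integration for nonlinear processes. *Econometric Theory* 23, 899–929.
10. Shimotsu, K. and Phillips, P. C. B. (2005). Exact local Whittle estimation of fractional integration. *Ann. Statist.* 33, 1890–1933.
11. Velasco, C. (1999). Gaussian semiparametric estimation of non-stationary time series. *J. Time Ser. Anal.* 20, 87–127.
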